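\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vs}{\varsigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stefan problem with surface tension]{Stefan problem with surface tension: non-uniqueness of physical solutions without radial symmetry}
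\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that uniqueness fails for the Stefan problem with surface tension in every dimension $d\ge2$, regardless of how the jumps of the interface are selected. For each $\alpha<1$ we find a radially symmetric $C^{1,\alpha}$ initial temperature from which a ball has a radial evolution and a continuum of non-radial ones. All of them are continuous in time and classical at positive times. The data can be taken in the class for which Nadtochiy and Shkolnikov constructed physical solutions. The symmetry is broken by a parametric resonance of capillary waves on a front that starts at infinite speed.
\end{abstract}

\maketitle

\section{Introduction}

Stefan problems describe melting and freezing by coupling the heat equation to a moving phase boundary. In the original model the boundary is kept at a constant temperature. The Gibbs--Thomson law corrects this temperature by a multiple of the mean curvature, and the result is the \textit{Stefan problem with surface tension} (see \cite{Vis} for background). Since surface tension damps short waves on the interface, it is widely expected to make the motion well-posed, even in the presence of supercooling or superheating.

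\medskip

We use the normalization of \cite{NS}. Given $\Gamma_0\subset\RR^d$, $d\ge2$, and $v_0\!:\RR^d\to\RR$, the unknowns are the solid regions $\Gamma_t$ and the temperature $v(t,\cdot)$, measured downwards from the equilibrium freezing point. They are to satisfy
\begin{eqnarray}
&& \partial_t v=\tfrac12\Delta v,\quad x\notin\partial\Gamma_t, \label{heat}\\
&& v=H,\quad x\in\partial\Gamma_t, \label{GT}\\
&& V=\tfrac12\nabla v\cdot n_++\tfrac12\nabla v\cdot n_-,\quad x\in\partial\Gamma_t. \label{Stefan}
\end{eqnarray}
Here $V$ is the outward normal speed of $\Gamma_t$, the unit normals $n_+$ and $n_-$ point into the liquid and into the solid, and each gradient is taken on the corresponding side. Further, $H$ is $\gamma':=\gamma/(d-1)>0$ times the sum of the principal curvatures, so that $H=\gamma/r$ for a ball of radius $r$.

\medskip

For regular data obeying \eqref{GT} at time zero, a unique classical solution exists for a short time (see \cite{EPS}), but its speed can blow up (see \cite{Mei}). Global weak solutions were constructed by \textsc{Luckhaus} \cite{Luc} (see also \cite{Rog}). Their interfaces may jump, and they are not unique. In one dimension and without surface tension, \textsc{Delarue}, \textsc{Nadtochiy} \& \textsc{Shkolnikov} \cite{DNS} obtained uniqueness for \textit{physical} solutions, whose jumps are as small as possible. This has since been extended to various oscillating data (see \cite{MuSh}, \cite{Mun}, and \cite{BH} for further criteria). \textsc{Nadtochiy} \& \textsc{Shkolnikov} \cite{NS} carried the notion over to \eqref{heat}--\eqref{Stefan} under radial symmetry and proved global existence. They name well-posedness without symmetry as the goal behind their work. Subsequently, \textsc{Guo}, \textsc{Nadtochiy} \& \textsc{Shkolnikov} proved uniqueness among radial solutions in a three-dimensional setting \cite{GNS1}. In \cite{GNS2} they began the search for a general definition of a physical jump, identifying its absence as the main obstacle to a theory without symmetry.

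\medskip

We show that no such definition can yield uniqueness for the data admitted in \cite{NS}. The reason is that uniqueness already fails among solutions that never jump. Write $\Sp$ for the unit sphere in $\RR^d$.

\begin{definition}\label{def:sol}
Let $\Gamma_0$ be the ball of radius $\Lambda_0>0$ around the origin. A \textit{jump-free solution} on $[0,t_0]$ consists of sets $\Gamma_t=\{r\theta:\,\theta\in\Sp,\,0\le r<\rho(t,\theta)\}$ and a bounded continuous function $v$ on $(0,t_0]\times\RR^d$ such that:
\begin{enumerate}[(i)]
\item $\rho>0$ is of class $C^3$ on $(0,t_0]\times\Sp$, and $v$ is of class $C^{1,2}$ up to the interface from either side;
\item \eqref{heat}--\eqref{Stefan} hold pointwise for $t\in(0,t_0]$;
\item as $t\downarrow0$, $\rho(t,\cdot)\to\Lambda_0$ in $C^2(\Sp)$ and $v(t,\cdot)\to v_0$ in $L^p(\RR^d)$ for all $p\in[1,\infty)$.
\end{enumerate}
\end{definition}

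In our main result the sign $\vs$ selects freezing ($\vs=1$) or melting ($\vs=-1$).

\begin{theorem}\label{thm_main}
Fix $d\ge2$, $\gamma>0$, $\Lambda_0>0$, $\vs\in\{-1,1\}$, $\alpha\in(0,1)$ and an integer $\ell_*\ge1$. There is a function $f\in C^{1,\alpha}(\RR)$, vanishing on $(-\infty,0]$, with the following property. Let $v_0$ be bounded, measurable, radial and compactly supported, and suppose that
\begin{equation}\label{data}
v_0(x)=\frac{\gamma}{|x|}+\vs+f(z)\quad\text{if}\quad|x|=\Lambda_0+\vs z,
\end{equation}
for all sufficiently small $z>0$. Then there is a $t_0>0$ such that to each spherical harmonic $Y$ of degree $\ell_*$ with $\|Y\|_\infty\le1$ there corresponds a jump-free solution $(\rho^Y,v^Y)$ on $[0,t_0]$ with initial data $(\Lambda_0,v_0)$ and $\vs\,\partial_t\rho^Y>0$. The solution with $Y=0$ is radial. There are $t_j\downarrow0$ and $c_j\neq0$ such that, for every $Y$,
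\begin{equation}\label{split}
c_j^{-1}\big(\rho^Y(t_j,\cdot)-\rho^0(t_j)\big)\longrightarrow Y\quad\text{uniformly on }\Sp.
\end{equation}
In particular, these solutions are pairwise distinct, and those with $Y\ne0$ are not radial.
\end{theorem}

\begin{corollary}\label{cor_main}
Let $d\ge2$, $\alpha\in(0,1)$ and $\gamma/2<\Lambda_0<\gamma$. There is a compactly supported $v_0=u_0(|\cdot|)\in C^{1,\alpha}(\RR^d)$ with $0\le u_0<1$ and $\int_0^\infty u_0(r)\,r^{d-1}\,\dd r=1$, so that \cite[Assumption~1.1]{NS} holds, for which the following is true. On some time interval, the data $(\Lambda_0,v_0)$ admit a continuous radial physical solution in the sense of \cite{NS}, as well as a continuum of non-radial jump-free solutions.
\end{corollary}

\begin{remark}
We add several comments on the scope of these results.
\begin{enumerate}[(a)]
\item Any condition on jumps holds vacuously for the solutions above. They also conserve $\int v(t,\cdot)+|\Gamma_t|$. Multiplying \eqref{heat} by $v$ and using Definition \ref{def:sol}(iii), one sees that they satisfy the energy identity
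\[
\frac12\int v(t,\cdot)^2+\gamma'\,|\partial\Gamma_t|+\frac12\int_0^t\!\!\int|\nabla v|^2=\frac12\int v_0^2+\gamma'\,|\partial\Gamma_0|.
\]
Hence, neither the balance laws nor a jump rule can tell them apart.
\item By \eqref{data}, $v_0-H=\vs$ at the initial interface. This is the threshold at which jumps set in according to \cite{NS}. Since \eqref{data} constrains $v_0$ only in an arbitrarily thin shell, every continuous, compactly supported radial temperature at this threshold is a uniform limit of data to which the theorem applies.
\item Without surface tension, weak solutions of the supercooled problem are highly non-unique, because of nucleation and fractal freezing (see \cite{CKM}). Here the interface stays a regular graph over the sphere, and surface tension is what \textit{causes} the non-uniqueness. We know of no earlier example of such symmetry breaking.
\item The function $f$ oscillates infinitely often near $0$ and is not $C^2$. We make no claim about smooth data, about data strictly below the threshold, or about uniqueness among radial solutions. In particular, there is no conflict with \cite{GNS1}, where the initial temperature of the solid changes monotonicity finitely often.
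\end{enumerate}
\end{remark}

The idea of the proof is as follows; this paragraph serves only as motivation. A very fast front carries a thin thermal layer, which gives it inertia. If $T(x)$ is the time at which the front reaches $x$, then to leading order $\vs(v_0-H)=1-\frac12\Delta T$. Let $T=T(z)$ be a radial solution with $m=T'$, and perturb it by $k(z)Y$, where $-\Delta_\Sp Y=qY$. For small $m$ one finds
\begin{equation}\label{heur}
k''+\frac{2\gamma' q}{m\,r^2}\,k=0,\qquad r=\Lambda_0+\vs z.
\end{equation}
This is an oscillator whose frequency is controlled by the initial temperature through $m$. If $m$ vanishes quickly at $z=0$, the oscillator performs infinitely many cycles near $z=0$. A slight modulation of $m$ at twice its frequency then amplifies a perturbation that starts from zero.

\medskip

The stabilization of fast fronts by surface tension goes back to \textsc{Mullins} \& \textsc{Sekerka} \cite{MS}, and interface equations of second order in time are derived formally in \cite{BD}, \cite{KAD}. A different hyperbolic equation is proposed for the jumps in \cite{GNS2}. Our resonant solution of \eqref{heur} is modeled on that of \textsc{Colombini}, \textsc{De Giorgi} \& \textsc{Spagnolo} \cite{CDS}; see \cite{CJS} for its use in proving non-uniqueness for linear wave equations. The passage from an instability at time zero to nonlinear non-uniqueness is in the spirit of \cite{JS}, \cite{Vish}, \cite{ABC}, and combining an accurate approximate solution with a cruder growth bound follows \cite{Gre}. The main new ingredient is an energy estimate for the exact, non-local linearization of \eqref{heat}--\eqref{Stefan}. It is uniform over all spherical harmonics, and it shows that no perturbation grows at more than about $3/2$ times the resonant rate. As $3/2<2$, the quadratic terms can then be handled by a contraction.

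\medskip

Section \ref{se:2} defines a radial front and the function $f$, for which this front solves the problem up to a small residual. In Section \ref{se:3} we study the linearization around it: Subsection \ref{subse:mode} constructs the growing mode, and Subsection \ref{subse:upper} proves the upper bound on the growth. Section \ref{se:4} estimates the nonlinear terms. Theorem \ref{thm_main} and Corollary \ref{cor_main} are proved in Section \ref{se:5}.

\section{The radial front: definition and residual estimate}\label{se:2}

Fix an integer $N\ge2$ with $1-1/N\ge\alpha$, and set
\begin{equation}\label{param}
n=d^2+4,\quad L=(4n+6)N,\quad C_0=2N(d+2n+7),\quad \mu=2(L+C_0+2N+2).
\end{equation}
Let $q_\ell=\ell(\ell+d-2)$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the parameters of Theorem \ref{thm_main}, on $v_0$, on the exponents of the weights and on the order of differentiation. They never depend on the degree $\ell$ or on the endpoints $s_0$, $s_1$ introduced below.

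For a small $z_*>0$, let $S^\beta$ be the class of smooth functions $h$ on $(0,z_*]$ such that $|(z^N\partial_z)^jh|\lesssim z^\beta$ for all $j\ge0$. Put $\varphi(z)=-z^{1-N}/(N-1)$, so that $\varphi'=z^{-N}$, and
\[
\Theta(z)=\mu\log z-\mu\int_0^z\frac{\cos2\varphi(y)}{y}\,\dd y,\qquad k_0=z^{N/2}\,e^{\Theta}\sin\varphi .
\]
An integration by parts shows that the improper integral is $O(z^{N-1})$, so $e^\Theta\asymp z^\mu$ and $k_0\in S^{\mu+N/2}$. Since $\Theta'=2\mu z^{-1}\sin^2\varphi$, differentiating twice gives $k_0''+\Omega^2k_0=0$, where
\begin{equation}\label{Omega}
\Omega^2=z^{-2N}-4\mu z^{-N-1}\sin2\varphi-z^{-2}\Big(\tfrac N2\big(\tfrac N2-1\big)+2\mu(N-1)\sin^2\varphi+4\mu^2\sin^4\varphi\Big).
\end{equation}
For $z_*$ small we have $\Omega^2\asymp z^{-2N}$.

\begin{definition}\label{def:front}
The \textit{radial front} has the radius $r(z)$ at the time $T(z)$, where
\[
r=\Lambda_0+\vs z,\qquad m=\frac{2\gamma'q_{\ell_*}}{r^2\,\Omega^2},\qquad T(z)=\int_0^zm(y)\,\dd y .
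\]
We also use the clock $s(z)=-1-\int_z^{z_*}\dd y/m(y)$, and regard functions of $z$ as functions of $s\in(-\infty,-1]$ or of $t=T(z)$ as convenient.
\end{definition}

We have $m\asymp z^{2N}$, $T\asymp z^{2N+1}$ and $|s|\asymp z^{1-2N}$. The derivative $\partial_s=m\partial_z$ maps $S^\beta$ to $S^{\beta+N}$. By \eqref{Omega},
\begin{equation}\label{mz}
\frac{\partial_sm}{m}=m_z=\frac mz\,\big(2N+8\mu\cos2\varphi+h\big)\in S^{2N-1}\quad\text{with some }h\in S^1 .
\end{equation}
For $\sigma>0$, a bar denotes evaluation at $s-\sigma$. Thus, $\bar z\le z$, $\bar m\lesssim m$, and an integral over $\bar z\in(0,z)$ equals the integral over $\sigma\in(0,\infty)$ against $\bar m\,\dd\sigma$.

Let $G(\tau,x)=(2\pi\tau)^{-d/2}e^{-|x|^2/(2\tau)}$, and let $P_\tau$ be the associated semigroup. By the Funk--Hecke formula, a spherical harmonic $Y$ of degree $\ell$ satisfies
\[
\int_\Sp G(\tau,r\theta-\bar r\omega)\,Y(\omega)\,\bar r^{\,d-1}\,\dd\omega=p_\ell(\tau,r,\bar r)\,Y(\theta),
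\]
where
\begin{equation}\label{pl}
p_\ell=\frac{e^{-(r-\bar r)^2/(2\tau)}}{\sqrt{2\pi\tau}}\Big(\frac{\bar r}r\Big)^{\frac{d-1}2}\Phi_\ell\Big(\frac{\tau}{r\bar r}\Big),\qquad
\Phi_\ell(\varepsilon)=(2\pi\varepsilon)^{-\frac{d-1}2}\int_\Sp e^{-(1-\omega_1)/\varepsilon}\,\mathsf P_\ell(\omega_1)\,\dd\omega,
\end{equation}
and $\mathsf P_\ell$ is the Gegenbauer polynomial normalized by $\mathsf P_\ell(1)=1$. Unless stated otherwise, $p_\ell$ and $\partial_\tau p_\ell$ are evaluated at $(T-\bar T,r,\bar r)$. The defect in \eqref{GT} along the radial front is
\begin{equation}\label{resid}
\cR(z)=(P_Tv_0)(r)-\vs\int_0^zp_0\,\dd\bar z-\frac\gamma r ,
\end{equation}
the integral being the effect of the latent heat. The following proposition is the goal of this section.

\begin{proposition}\label{prop:radial}
There is an $f\in C^{1,\alpha}(\RR)$, vanishing on $(-\infty,0]$, with $f+\vs m_z/2\in S^{2N}$ and such that, for every $v_0$ as in Theorem \ref{thm_main},
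\[
\cR\in S^{2\mu}\qquad\text{and}\qquad(\partial_tP_tv_0)(r)\big|_{t=T}\in S^{-1}.
\]
\end{proposition}

Its proof rests on two lemmas. The first involves the densities
\[
\nu_B(\sigma)=(2\pi\sigma)^{-1/2}e^{-\sigma/2},\qquad\nu_A(\sigma)=\nu_B(\sigma)/\sigma ,
\]
which satisfy $\int\nu_B=\int\sigma\nu_B=1$ and $\int\sigma^2\nu_B=3$. We let $\psi(\sigma)=(1+\sigma)^{-1-1/(2N)}$, and write $K\in\cK^\beta$ if
\begin{equation}\label{Kclass}
|\partial_s^jK(s,\sigma)|\lesssim z^{jN}\big(z^\beta\,\sigma^{-1/2}e^{-\sigma/4}+z^{4N}\psi(\sigma)\big),\qquad j\ge0 .
\end{equation}

\begin{lemma}\label{le:kernel}
If $z_*$ is small enough, then:
\begin{enumerate}[(a)]
\item $\bar m\,p_0-(1-m_z\sigma/2)\,\nu_B\in\cK^{2N}$;
\item $K:=-m^2\bar m\,\partial_\tau p_0-\frac12(1+m_z\sigma/2)(\nu_A-\nu_B)\in\cK^{2N}$;
\item $K_\ell:=-m^2\bar m\,\partial_\tau(p_0-p_\ell)\in q_\ell\,\cK^{4N}$, uniformly in $\ell$.
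\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Laplace's method and $0\le1-\mathsf P_\ell(\omega_1)\le q_\ell(1-\omega_1)$ give, for $\varepsilon\le1$ and $j\ge0$,
\begin{equation}\label{Phi}
|(\varepsilon\partial_\varepsilon)^j(\Phi_0-1)|\lesssim\varepsilon,\qquad|(\varepsilon\partial_\varepsilon)^j(\Phi_0-\Phi_\ell)|\lesssim q_\ell\,\varepsilon .
\end{equation}
Set
\[
\hat\tau=\frac{T-\bar T}{m^2}=\int_0^\sigma\frac{m(s-y)^2}{m(s)^2}\,\dd y,\qquad\hat x=\frac{z-\bar z}{m}=\int_0^\sigma\frac{m(s-y)}{m(s)}\,\dd y .
\]
If the last two factors of $p_0$ in \eqref{pl} are omitted, then $\bar mp_0$ and $-m^2\bar m\,\partial_\tau p_0$ become
\begin{equation}\label{flat}
\frac{\bar m}m\,\frac{e^{-\hat x^2/(2\hat\tau)}}{\sqrt{2\pi\hat\tau}}\qquad\text{and}\qquad\frac{\bar m}m\,\frac{1-\hat x^2/\hat\tau}{2\hat\tau}\,\frac{e^{-\hat x^2/(2\hat\tau)}}{\sqrt{2\pi\hat\tau}} .
\end{equation}

\noindent\textbf{Step 1.} Let $\sigma\le1/z$. In this step, each $O(\cdot)$ may be differentiated in $s$, gaining a factor $z^N$ per derivative. By \eqref{mz} and Taylor's formula, $\bar m/m=1-m_z\sigma+O(z^{3N-1}\sigma^2)$. Hence,
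\[
\frac{\hat\tau}\sigma=1-m_z\sigma+O(z^{3N-1}\sigma^2),\quad\frac{\hat x}\sigma=1-\frac{m_z\sigma}2+O(z^{3N-1}\sigma^2),\quad\frac{\hat x^2}{\hat\tau}=\sigma+O(z^{3N-1}\sigma^3),
\]
and all the error terms are bounded. So the expressions in \eqref{flat} equal $(1-m_z\sigma/2)\nu_B$ and $\frac12(1+m_z\sigma/2)(\nu_A-\nu_B)$, up to $O(z^{2N}\sigma^{-1/2}e^{-\sigma/4})$. The omitted factors are $1+O(z^{2N}\sigma)$, and their image under $\tau\partial_\tau$ is $O(z^{2N}\sigma)$. They therefore produce errors of the same size. This gives (a) and (b) in the present range. Assertion (c) follows in the same way from \eqref{Phi}, because $T-\bar T=O(z^{4N}\sigma)$.

\smallskip

\noindent\textbf{Step 2.} Let $\sigma>1/z$. Then $\hat x\gtrsim1/z$, $\hat\tau\gtrsim1$ and $\hat\tau\lesssim\hat x$, so that $\hat x^2/\hat\tau\gtrsim1/z$. Also, $\bar m/m\lesssim s^2\psi(\sigma)$. The $j$-th $s$-derivative of each of $\bar m/m$, $\hat\tau$, $\hat x$, $m$, $r$, $\bar r$ is at most a constant times $z^{jN}$ times the function itself. Consequently, each term in (a) and (b) is, together with its $s$-derivatives, $O(e^{-c/z}\psi(\sigma))$ for some $c>0$. The same holds in (c) with the extra factor $q_\ell$. \qed

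\begin{lemma}\label{le:heat}
For a bounded, compactly supported radial function $h$, let $\cP h(z)=(P_Th)(r)$ and $\cP'h(z)=(\partial_tP_th)(r)|_{t=T}$.
\begin{enumerate}[(a)]
\item If $h$ is smooth, then $\cP h-h\in S^{2N+1}$ and $\cP'h\in S^0$.
\item If $h$ vanishes at the radii $\Lambda_0+\vs z$ for all small $z>0$, then $\cP h,\,\cP'h\in S^\beta$ for all $\beta$.
\item If $h\in S^\beta$ with $\beta\ge0$ is viewed as a function of the radius $\Lambda_0+\vs z$ and is extended by zero, then $\cP h-h\in S^{\beta+1}$ and $\cP'h\in S^{\beta-2N}$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Along the front, $z^N\partial_z=z^Nm\,\partial_t+\vs z^N\partial_r$, and $T\in S^{2N+1}$. This gives (a). At distances of order $z$ or more, $G(T,\cdot)$ and its derivatives are $O(e^{-c/z})$, which gives (b). For (c), fix a point $z_1$ and split $h=h_1+h_2$ by a smooth cutoff at the scale $z_1$, so that $h_1$ is supported where $z\asymp z_1$ and $h_2$ vanishes on $[z_1/2,2z_1]$. At $z_1$, the contribution of $h_2$ is negligible as in (b). Moreover, $\partial_t^i\partial_r^jP_th_1=O(z_1^{\beta-(2i+j)N})$. By integration in $t$, this yields $\partial_r^j(P_Th_1-h_1)=O(z_1^{\beta+1-jN})$. Since each $\partial_t$ comes with the factor $z^Nm\in S^{3N}$, we obtain (c). \qed

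\medskip

\noindent\textbf{Proof of Proposition \ref{prop:radial}.} Let $g$ be a smooth, compactly supported radial function equal to $\gamma/|x|+\vs$ for $\big||x|-\Lambda_0\big|\le z_*$. Define
\[
h_1=-(\cP g-g)-\vs\Big(1-\int_0^zp_0\,\dd\bar z\Big),\qquad h_{j+1}=h_j-\cP h_j .
\]
Lemmas \ref{le:kernel}(a) and \ref{le:heat} show that $h_1+\vs m_z/2\in S^{2N}$ and $h_j\in S^{2N-2+j}$. Let $f$ be $h_1+\dots+h_{2\mu}$ times a smooth cutoff that equals one near $z=0$, extended by zero. For $v_0=g+h_1+\dots+h_{2\mu}$ we have $\cR=\sum_j\cP h_j-h_1=-h_{2\mu+1}\in S^{2\mu}$ and $\cP'v_0\in S^{-1}$. By Lemma \ref{le:heat}(b), these two memberships hold for every $v_0$ satisfying \eqref{data}.

Finally, $f\in S^{2N-1}$ implies $|f'|\lesssim z^{N-1}$ and $|f''|\lesssim1/z$. For $0\le y<z$, we use the first bound if $z-y\ge z^N$ and the second one otherwise. In both cases, $|f'(z)-f'(y)|\lesssim(z-y)^{1-1/N}$. \qed

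\section{The linearized problem}\label{se:3}

From now on, $v_0$ is fixed as in Theorem \ref{thm_main}. We shall see in Lemma \ref{le:deriv} that linearizing \eqref{GT} around the radial front gives an operator $\cL$ with $\cL(kY)=(\cL_\ell k)Y$ for harmonics $Y$ of degree $\ell$, where
\begin{equation}\label{Ldef}
\cL_\ell k=-m^2\int_0^z\big(\partial_\tau p_0\;k-\partial_\tau p_\ell\;\bar k\big)\,\dd\bar z+\kappa q_\ell\,k+c\,k,\qquad\kappa=\frac{\gamma'm}{r^2},\quad c=\vs m^2\Big(\cP'v_0-\frac{\dd\cR}{\dd t}\Big).
\end{equation}
Note that $\kappa\asymp z^{2N}$ and, by Proposition \ref{prop:radial}, $c\in S^{4N-1}$.

\subsection{Preliminary results}

Write $\delta_\sigma k=k-\bar k$, and let
\[
Ak=\int_0^\infty\delta_\sigma k\;\nu_A\,\dd\sigma,\qquad Bk=\int_0^\infty\delta_\sigma k\;\nu_B\,\dd\sigma,\qquad\Pi k=k-Bk=\int_0^\infty\bar k\;\nu_B\,\dd\sigma .
\]
With $w=\sqrt{1+2\xi}$, these operators multiply $e^{\xi s}$ by $w-1$, $1-1/w$ and $1/w$, respectively. Also, $\sigma\nu_B$ has the Laplace transform $w^{-3}$. Comparing symbols, we find
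\begin{equation}\label{ident}
\begin{gathered}
A-B=AB,\qquad\Pi(I+A)=I,\qquad(I+2\partial_s)\Pi^2=I,\\
\int_0^\infty\delta_\sigma k\;\sigma(\nu_A-\nu_B)\,\dd\sigma=-(\Pi+\Pi^2)Bk .
\end{gathered}
\end{equation}
Hence, Lemma \ref{le:kernel} yields
\begin{equation}\label{Lsplit}
\cL_\ell k=\frac12ABk-\frac{m_z}4(\Pi+\Pi^2)Bk+\kappa q_\ell k+\int_0^\infty K\,\delta_\sigma k\,\dd\sigma+\int_0^\infty K_\ell\,\bar k\,\dd\sigma+ck .
\end{equation}

Let $s_0\le-2$ and $z_0=z(s_0)$. Integrals in $s$ are taken over $(-\infty,s_0)$, and $\|k\|_V^2=\int Vk^2\,\dd s$. A \textit{test function} is a smooth function on $(-\infty,s_0]$ that vanishes near $-\infty$. If $V\asymp z^{-\lambda}$ with $\lambda\ge0$, then $V\lesssim\bar V$. In that case the shifts $k\mapsto\bar k$ are bounded in $\|\cdot\|_V$ uniformly in $\sigma$, and so is $\Pi$. For $D\in\{A,B\}$ we put $\mathcal E_D(k)=\int_0^\infty(\delta_\sigma k)^2\,\nu_D\,\dd\sigma$. By the Cauchy--Schwarz inequality,
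\begin{equation}\label{CS}
(Bk)^2\le\mathcal E_B(k)\qquad\text{and}\qquad(Bk)^2\le\mathcal E_A(k).
\end{equation}

\begin{lemma}\label{le:elem}
Let $k$ be a test function and $V\asymp z^{-\lambda}$.
\begin{enumerate}[(a)]
\item If $\lambda>2N-1$, then $\|\delta_\sigma k\|_V\lesssim(1+\sigma)\|Bk\|_V$ and $\|k/s\|_V\lesssim\|Bk\|_V$.
\item If $\lambda\ge0$ and $\partial_sV/V\in S^{2N-1}$, then, for $D\in\{A,B\}$ and some $C<\infty$,
\[
2\int V\,k\,Dk\,\dd s\ge\int\big(-\partial_sV-Cz^{2N}V\big)\,k^2\,\dd s+\int V\,\mathcal E_D(k)\,\dd s .
\]
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof. (a).} Let $h=(I+\Pi)Bk=k-\Pi^2k$. By \eqref{ident}, $\partial_s\Pi^2k=h/2$, so $k=h+\frac12\int_{-\infty}^sh$. The first bound is now immediate. The second is Hardy's inequality, which applies because $V\asymp|s|^a$ with $a>1$.

\smallskip

\noindent\textbf{(b).} We have $2k\,Dk=D(k^2)+\mathcal E_D(k)$ and
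\[
\int V\,D(k^2)\,\dd s=\int k(s)^2\int_0^\infty\big(V(s)-V(s+\sigma)\,\mathbf 1_{\{s+\sigma\le s_0\}}\big)\,\nu_D(\sigma)\,\dd\sigma\,\dd s .
\]
For $\sigma\le|s|/2$, the difference is at least $-\sigma\,\partial_sV-C\sigma^2z^{3N-1}V$ by Taylor's formula. For $\sigma>|s|/2$, it is at least $-CV$, and $\sigma\nu_D$ has exponentially small mass there. It remains to recall that $\int\sigma\nu_D=1$. \qed

\subsection{The growing mode}\label{subse:mode}

\begin{proposition}\label{prop:mode}
There is a function $k_*$ with $k_*-k_0\in S^{\mu+N/2+1}$ and $\cL_{\ell_*}k_*\in S^{2\mu}$.
\end{proposition}

\noindent\textbf{Proof.} By Definition \ref{def:front} and \eqref{mz}, the operator
\[
\cL^0:=\frac{m^2}2\big(\partial_z^2+\Omega^2\big)=\frac12\partial_s^2-\frac{m_z}2\partial_s+\kappa q_{\ell_*}
\]
annihilates $k_0$.

\smallskip

\noindent\textbf{Step 1.} We claim that $\cL_{\ell_*}-\cL^0$ maps $S^\beta$ to $S^{\beta+3N}$ for $\beta\ge0$. Indeed, expand $\delta_\sigma k$ in $\sigma$ by Taylor's formula. Since $\int\sigma(\nu_A-\nu_B)=0$ and $\int\sigma^2(\nu_A-\nu_B)=-2$, we get $ABk-\partial_s^2k\in S^{\beta+3N}$ and $(\Pi+\Pi^2)Bk-2\partial_sk\in S^{\beta+2N}$. The last three terms in \eqref{Lsplit} belong to $S^{\beta+3N}$ by Lemma \ref{le:kernel}. Here, we bound $\delta_\sigma k$ by $\sigma z^{\beta+N}$ against the first summand in \eqref{Kclass} and by $z^\beta$ against the second, and likewise for the derivatives.

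\smallskip

\noindent\textbf{Step 2.} Next, we show that for $\beta>\mu+N/2$ and $h\in S^{\beta+3N-1}$, the equation $\cL^0k=h$ has a solution $k\in S^\beta$. In terms of $X=(z^{-N/2}k,\,z^{N/2}\partial_zk)$, it reads
\[
\partial_zX=MX+\big(0,\,2z^{N/2}h/m^2\big),\qquad M=\begin{pmatrix}-N/(2z)&z^{-N}\\-z^N\Omega^2&N/(2z)\end{pmatrix}.
\]
We have $\operatorname{tr}M=0$, and $M+M^\top=O(1/z)$ by \eqref{Omega}. The homogeneous solution $X_0$ given by $k_0$ satisfies $|X_0|\asymp z^\mu$. Write an arbitrary homogeneous solution as $X=a_1X_0+a_2X_0^\perp/|X_0|^2$. Then the Wronskian $a_2$ is constant, and
\[
\partial_za_1=a_2\,\big\langle(M+M^\top)X_0^\perp,X_0\big\rangle\,|X_0|^{-4}=O\big(|a_2|\,z^{-1-2\mu}\big).
\]
It follows that $|X(z)|\lesssim(z/y)^\mu|X(y)|$ for $y\le z$. The inhomogeneous term is $O(z^{\beta-N/2-1})$, so Duhamel's formula started at $z=0$ gives a solution with $|X|\lesssim z^{\beta-N/2}$. This bounds $k$ and $z^N\partial_zk$ by $z^\beta$, and the higher derivatives are bounded through the equation.

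\smallskip

\noindent\textbf{Step 3.} Define $k_{j+1}\in S^{\mu+N/2+j+1}$ recursively by $\cL^0k_{j+1}=-(\cL_{\ell_*}-\cL^0)k_j$. Then $k_*=k_0+\dots+k_\mu$ satisfies $\cL_{\ell_*}k_*=(\cL_{\ell_*}-\cL^0)k_\mu\in S^{2\mu}$. \qed

\subsection{Upper bound on the growth}\label{subse:upper}

For functions on $\mathcal I\times\Sp$, with $\mathcal I=(-\infty,s_0)$, we introduce the spaces
\begin{align*}
\YY_\beta&=\big\{k:\;z^{-\beta}k\in H^n(\mathcal I;H^n(\Sp))\big\},\\
\XX_\beta&=\big\{k:\;z^{-\beta}k\in H^{n+1/2}(\mathcal I;H^n(\Sp))\cap H^n(\mathcal I;H^{n+2}(\Sp))\big\},
\end{align*}
with the natural norms; fractional norms on $\mathcal I$ are restriction norms. Finite sums of test functions times spherical harmonics are dense in both. Decreasing $\beta$ by $b\ge0$ multiplies either norm by $O(z_0^b)$. If $h\in S^{\beta+N}$, then $hY\in\XX_\beta$ for any harmonic $Y$. By \eqref{Lsplit}, $\cL$ is bounded from $\XX_\beta$ to $\YY_\beta$ for $\beta\ge0$.

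\begin{proposition}\label{prop:inverse}
Let $\beta\ge3\mu/2+1$. For all sufficiently negative $s_0$, the operator $\cL$ has a right inverse $\cL^{-1}\!:\YY_{\beta+L}\to\XX_\beta$ whose norm is bounded independently of $s_0$. It maps radial functions to radial functions.
\end{proposition}

The key to the proof is the next lemma, in which $\|k\|_\beta=\|z^{-\beta}k\|_{L^2(\mathcal I)}$.

\begin{lemma}\label{le:energy}
Let $\beta\ge3\mu/2+1$. For all sufficiently negative $s_0$, all $\ell\ge0$ and all test functions $k$,
\begin{equation}\label{apriori}
\|k\|_\beta+\|Ak\|_\beta+\|\kappa q_\ell k\|_\beta\lesssim\|\cL_\ell k\|_{\beta+4N}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Write $q=q_\ell$ and $u=Bk$. We test $\cL_\ell k$ with $Wu$ for a suitable weight $W$.

\smallskip

\noindent\textbf{Step 1.} Let $\lambda=2\beta+6N-3$, so that $\lambda\ge3\mu+4N+3$, and set
\[
W=z^{-\lambda}\exp\Big(-\int_0^z\frac{12\mu\cos2\varphi(y)+2\mu\cos4\varphi(y)}{y}\,\dd y\Big).
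\]
The oscillatory integral is bounded, so $W\asymp z^{-\lambda}$. By \eqref{mz} and $4|\cos2\varphi|\le3+2\cos4\varphi$,
\[
\max(2m_z,m_z)\le\frac mz\,\big(4N+3\mu+12\mu\cos2\varphi+2\mu\cos4\varphi+O(z)\big).
\]
Therefore, for small $z$,
\begin{equation}\label{weight}
-\frac{\partial_sW}{W}-\max(2m_z,m_z)\ge\frac mz\asymp\frac1{|s|}.
\end{equation}
Define
\[
E=\int\frac W{|s|}\,\big(u^2+\kappa qk^2\big)\,\dd s,\qquad\mathcal D=\int W\big(\mathcal E_A(u)+\kappa q\,\mathcal E_B(k)\big)\,\dd s .
\]
We apply Lemma \ref{le:elem}(b) to $(A,u,W)$ and to $(B,k,\kappa W)$. Using $\partial_s\kappa/\kappa=m_z+O(z^{2N})$, $z^{2N}\asymp z/|s|$ and \eqref{weight}, we obtain, for some $c_1>0$ and small $z_0$,
\begin{equation}\label{maint}
\int Wu\,\Big(\frac12Au-\frac{m_z}2u+\kappa qk\Big)\,\dd s\ge c_1E+\frac14\mathcal D .
\end{equation}

\noindent\textbf{Step 2.} We now bound the remaining terms of $\int Wu\,\cL_\ell k\,\dd s$. In \eqref{Lsplit},
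\[
-\frac{m_z}4(\Pi+\Pi^2)u=-\frac{m_z}2u+\frac{m_z}4(2I+\Pi)Bu .
\]
By \eqref{CS} and $|m_z|\lesssim1/|s|\lesssim z$, the last term contributes at most $\mathcal D/8+Cz_0E$ in absolute value.

Next, let $V=Wz/|s|$, so that $\|u\|_V^2\le z_0E$. The first summand in the bound \eqref{Kclass} for $K$ contributes at most a constant times
\[
\int_0^\infty\sigma^{-1/2}e^{-\sigma/4}\,\|\delta_\sigma k\|_V\,\|u\|_V\,\dd\sigma\lesssim z_0E,
\]
by Lemma \ref{le:elem}(a). The second summand and the term $ck$ carry a factor $O(z^{4N-1})=O(z/s^2)$. They contribute at most a constant times $\|k/s\|_V\|u\|_V\lesssim z_0E$.

Finally, the term with $K_\ell$ contributes at most a constant times
\[
q\int Wz^{4N}\big(k^2+u^2\big)\,\dd s\lesssim z_0(E+\mathcal D),
\]
because $z^{4N}\asymp z\kappa/|s|$ and $u^2\le\mathcal E_B(k)$.

For small $z_0$, all of these are absorbed by \eqref{maint}, so $E\lesssim\int Wu\,\cL_\ell k\,\dd s$. The Cauchy--Schwarz inequality gives $E\lesssim\int W|s|(\cL_\ell k)^2\,\dd s$. By Lemma \ref{le:elem}(a), $\int W|s|^{-3}k^2\,\dd s\lesssim E$. Since $W|s|^{-3}\asymp z^{-2\beta}$ and $W|s|\asymp z^{-2(\beta+4N-2)}$, we conclude that $\|k\|_\beta\lesssim\|\cL_\ell k\|_{\beta+4N}$.

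\smallskip

\noindent\textbf{Step 3.} By \eqref{Lsplit} and $AB=A-B$, the function $h=\frac12Ak+\kappa qk$ satisfies
\[
\|h\|_\beta\lesssim\|\cL_\ell k\|_\beta+\|k\|_\beta+z_0^{2N}\|\kappa qk\|_\beta .
\]
Testing $h$ with $z^{-2\beta}\kappa qk$ and using Lemma \ref{le:elem}(b) with $V=z^{-2\beta}\kappa$, we get $\|\kappa qk\|_\beta\lesssim\|h\|_\beta+\|k\|_\beta$. For small $z_0$, these two bounds and Step 2 control $\|\kappa qk\|_\beta$ and $\|h\|_\beta$, and hence also $\|Ak\|_\beta$. \qed

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:inverse}.} Let $h$ be a test function. By \eqref{Lsplit}, $\cL_\ell=\frac12(I+A)+R_\ell$, where $R_\ell$ is the sum of a multiplication operator and a causal integral operator with an integrable kernel. So $\cL_\ell k=h$ is equivalent to the weakly singular Volterra equation $k=2\Pi(h-R_\ell k)$. Its Neumann series converges, with all derivatives, to a test function $k$.

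Set $\beta_j=\beta+2N+4N(n-j)$ for $0\le j\le n$. In
\[
\cL_\ell\,\partial_s^jk=\partial_s^jh-[\partial_s^j,\cL_\ell]\,k ,
\]
at least one derivative in each term of the commutator falls on $m_z$, $\kappa$, $c$, $K$ or $K_\ell$. Thus, for $j\ge1$, the commutator is bounded in $\|\cdot\|_{\beta_{j-1}}$ by a constant times $\sum_{i<j}\big(\|\partial_s^ik\|_{\beta_{j-1}}+\|\kappa q_\ell\partial_s^ik\|_{\beta_{j-1}}\big)$. We apply \eqref{apriori} successively with $\beta_0,\dots,\beta_n$. Since $\beta_0+4N=\beta+L$ and $\kappa\asymp z^{2N}$, this gives
\[
\sum_{j\le n}\big(\|\partial_s^jk\|_\beta+\|A\partial_s^jk\|_\beta+q_\ell\|\partial_s^jk\|_\beta\big)\lesssim\sum_{j\le n}\|\partial_s^jh\|_{\beta+L}.
\]
The commutator of $A$ with the weight is harmless, because $|\delta_\sigma z^{-\beta}|\lesssim(\sigma\wedge1)\,\bar z^{-\beta}$. Moreover, $I=\Pi(I+A)$, and $\Pi$ maps $L^2(\mathcal I)$ to $H^{1/2}(\mathcal I)$, as one sees by extending by zero and applying Plancherel's theorem. So the left-hand side also controls $\|z^{-\beta}k\|_{H^{n+1/2}(\mathcal I)}$. All constants are independent of $\ell$. Summing the squares over an orthonormal basis of harmonics, with the weights $(1+q_\ell)^n$, and extending by density finishes the proof. \qed

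\section{The nonlinear terms}\label{se:4}

Given $k$ on $\mathcal I\times\Sp$, consider the front
\begin{equation}\label{rho}
\rho=r+\eta,\qquad\eta=-\vs k/m ,
\end{equation}
as a function of $(t,\theta)$. Its latent heat potential and its curvature term are
\begin{align}
U^\rho(t,x)&=-\int_0^t\!\int_\Sp G\big(t-t',x-\rho(t',\omega)\omega\big)\,\big(\rho^{d-1}\partial_t\rho\big)(t',\omega)\,\dd\omega\,\dd t',\label{U}\\
H^\rho&=\gamma'\bigg(\frac{d-1}{\sqrt{\rho^2+|\nabla_\Sp\rho|^2}}-\frac1\rho\operatorname{div}_\Sp\frac{\nabla_\Sp\rho}{\sqrt{\rho^2+|\nabla_\Sp\rho|^2}}\bigg).\label{H}
\end{align}
For the temperature $P_tv_0+U^\rho$, the condition \eqref{GT} reads $F(k)=0$, where
\[
F(k)(t,\theta)=\vs m^2\Big(\big(P_tv_0+U^\rho(t,\cdot)\big)\big(\rho(t,\theta)\theta\big)-H^\rho(t,\theta)\Big).
\]
By \eqref{resid}, $F(0)=\vs m^2\cR$. Let $Q(k)=F(k)-F(0)-\cL k$.

\begin{proposition}\label{prop:quad}
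Let $\beta_1,\beta_2\ge6N$, and let $s_0$ be sufficiently negative. For $k_1,k_2$ in the unit ball of $\XX_{6N}$,
\[
\|Q(k_1)-Q(k_2)\|_{\YY_{\beta_1+\beta_2-C_0}}\lesssim\big(\|k_1\|_{\XX_{\beta_1}}+\|k_2\|_{\XX_{\beta_1}}\big)\,\|k_1-k_2\|_{\XX_{\beta_2}} .
\]
\end{proposition}

We derive this from Cauchy's estimates, so we allow complex $k$. To this end, $|r_1\theta-r_2\omega|^2$ is understood as $(r_1-r_2)^2+2r_1r_2(1-\theta\cdot\omega)$, and $|\nabla_\Sp\rho|^2$ as $\nabla_\Sp\rho\cdot\nabla_\Sp\rho$. For $s_1\le s_0$, let $z_1$, $t_1$, $m_1$ be the values of $z$, $T$, $m$ at $s_1$. Let $J$ be the time window $[t_1-m_1^2,t_1]$, parametrized by $\hat t=(t-t_1)/m_1^2\in[-1,0]$. On $\hat t\in[-3,0]$, the change of variables $s\mapsto\hat t$ and its inverse have uniformly bounded derivatives of every order. We write $\XX_{6N}(s_1)$ for the space $\XX_{6N}$ with $s_1$ in place of $s_0$. We also fix a smooth function $\zeta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

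\begin{lemma}\label{le:holo}
For all sufficiently negative $s_1$, the map $k\mapsto F(k)|_J$ is holomorphic from the ball of radius $2$ in $\XX_{6N}(s_1)$ to $H^n(J;H^n(\Sp))$, and it is $O(m_1^{-d-2n})$ on this ball.
\end{lemma}

\noindent\textbf{Proof. Step 1.} For a function $h$ on $\Sp$ and $\omega\in\Sp$, let $h_\omega(O)=h(O\omega)$, $O\in SO(d)$. Equip $H^n(SO(d))$ with a bi-invariant norm. Then $\|h_\omega\|$ does not depend on $\omega$ and is equivalent to $\|h\|_{H^n(\Sp)}$. Let $e$ be the first coordinate vector. If $\omega$ is at the geodesic distance $\vartheta$ from $e$, then $h_\omega$ is a right translate of $h_e$ along a one-parameter subgroup. Hence, $h_\omega-h_e=O(\vartheta\|h\|_{H^{n+1}})$, and the first-order Taylor remainder is $O(\vartheta^2\|h\|_{H^{n+2}})$. The space
\[
\cA=H^n\big(J;H^n(SO(d))\big)
\]
is a unital Banach algebra, and $\|\cdot\|$ denotes its norm for the rest of the proof. Substituting $\theta=Oe$ and $\omega\mapsto O\omega$ in \eqref{U}, we can write the potential on the front in terms of $\rho_e$ and $\rho_\omega$.

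On the ball in question, the norm of $\eta$ in $H^{n+1/2}(H^n)\cap H^n(H^{n+2})$ over $\hat t\in[-3,0]$ is $O(m_1^2)$. Also, $\|\eta(t')\|_{H^n(\Sp)}\lesssim m_1^2$ for all $t'\le t_1$, and $\int_0^{t_1}\|\partial_t\rho\|_{H^n(\Sp)}\,\dd t'\lesssim1$. In particular, $\|\rho_\omega-\Lambda_0\|\lesssim z_1$, so $H^\rho$ is holomorphic and bounded by \eqref{H}.

\smallskip

\noindent\textbf{Step 2.} We split \eqref{U} by inserting $\zeta(\tau/m_1^2)$ and $1-\zeta(\tau/m_1^2)$, where $\tau=t-t'$. In the second part, only $\tau\ge m_1^2$ matters, so we may replace $\tau$ in $G$ by a smooth function that is at least $m_1^2/2$. For fixed $t'$ and $\omega$, the exponent of $G$ then differs from its real value at $k=0$ by $O(1)$ in $\cA$. At $k=0$, the kernel has the norm $O(m_1^{-d-2n})$. Integrating, we see that the second part is holomorphic and $O(m_1^{-d-2n})$. The same argument applies to $(P_tv_0)(\rho\theta)$, because $t\ge m_1^2$ and $v_0$ is bounded and compactly supported.

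\smallskip

\noindent\textbf{Step 3.} For the first part we measure time in the units of $\hat t$, and write $\delta_\tau\rho=\rho(\hat t)-\rho(\hat t-\tau)$. An integration by parts in $\tau$ turns this part into
\[
\int_0^2\!\int_\Sp\int_{\rho_\omega-\delta_\tau\rho_\omega}^{\rho_\omega}\partial_\tau\Big(\zeta(\tau)\,G\big(m_1^2\tau,\rho_ee-\varrho\,\omega\big)\Big)\,\varrho^{d-1}\,\dd\varrho\,\dd\omega\,\dd\tau .
\]
There is no boundary term at $\tau=0$, since $\rho$ is Lipschitz. We put $\varrho=\rho_\omega-b\,\delta_\tau\rho_\omega$ with $b\in[0,1]$, and $\omega=e\cos\vartheta+(y/|y|)\sin\vartheta$ with $y\in e^\perp$ and $\vartheta=m_1\sqrt\tau\,|y|\le\pi$. The integral becomes
\begin{equation}\label{near}
\int_0^2\!\int_{e^\perp}\Psi(\tau,y)\,\frac{\delta_\tau\rho_\omega}{m_1\sqrt\tau}\,\dd y\,\frac{\dd\tau}\tau ,
\end{equation}
where $\Psi=0$ for $\vartheta>\pi$ and, otherwise,
\begin{gather*}
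\Psi=(2\pi)^{-d/2}\Big(\frac{\sin\vartheta}\vartheta\Big)^{d-2}\int_0^1\Big(\zeta(\tau)\,\frac{Z-d}2+\tau\zeta'(\tau)\Big)\,e^{-Z/2}\,\varrho^{d-1}\,\dd b,\\
Z=\Big(\frac{\rho_e-\varrho}{m_1\sqrt\tau}\Big)^2+\rho_e\,\varrho\;\frac{2(1-\cos\vartheta)}{\vartheta^2}\,|y|^2 .
\end{gather*}

Let $\epsilon(\tau)=\tau^{1/4}+\|\delta_\tau\eta_e\|/(m_1\sqrt\tau)$. The description of $H^{n+1/2}$ by differences gives
\begin{equation}\label{eps}
\sup_{\tau\le2}\epsilon(\tau)+\int_0^2\epsilon(\tau)^2\,\frac{\dd\tau}\tau\lesssim1 .
\end{equation}
Since $\|\delta_\tau r\|\lesssim m_1\tau$, we have $\|\delta_\tau\rho_\omega\|\lesssim m_1\sqrt\tau\,\epsilon(\tau)$. Let $\partial_y\rho$ be the limit of $(\rho_\omega-\rho_e)/(m_1\sqrt\tau)$ as $\tau\downarrow0$, and set
\[
Z_0=(\partial_y\rho)^2+\rho_e^2|y|^2,\qquad\Psi_0(y)=(2\pi)^{-d/2}\,\frac{Z_0-d}2\,e^{-Z_0/2}\,\rho_e^{d-1}.
\]
By Step 1, $\|Z-Z_0\|\lesssim\epsilon(\tau)(1+|y|)^4$. Moreover, every convex combination of $Z$ and $Z_0$ is the sum of a real constant that is at least $4\Lambda_0^2|y|^2/\pi^2$ and an element of $\cA$ with norm $O(1+z_1|y|^2)$. Hence, for small $z_1$ and some $c_2>0$,
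\[
\|\Psi_0(y)\|\lesssim e^{-c_2|y|^2},\qquad\|\Psi(\tau,y)-\Psi_0(y)\|\lesssim\epsilon(\tau)\,e^{-c_2|y|^2}.
\]
By interpolation, $\delta_\tau\eta$ is $O(\tau^{1/4})$ in $H^n(J;H^{n+1}(\Sp))$, so $\|\delta_\tau\rho_\omega-\delta_\tau\rho_e\|\lesssim m_1\sqrt\tau\,|y|\,\tau^{1/4}$. Altogether, \eqref{near} equals
\[
\int_{e^\perp}\Psi_0(y)\,\dd y\;\int_0^2\frac{\delta_\tau\rho_e}{m_1\,\tau^{3/2}}\,\dd\tau+O\bigg(\int_0^2\big(\epsilon(\tau)^2+\tau^{1/4}\big)\,\frac{\dd\tau}\tau\bigg).
\]
The error is bounded by \eqref{eps}. The operator $\int_0^2\delta_\tau(\cdot)\,\tau^{-3/2}\,\dd\tau$ is a Fourier multiplier of order $1/2$, so the main term is bounded in $\cA$ as well. These bounds hold uniformly if the $\tau$-integral is restricted to $[\tau_0,2]$. The restricted integrals are holomorphic in $k$ and converge as $\tau_0\downarrow0$. Thus, their limit is holomorphic too. \qed

\begin{lemma}\label{le:deriv}
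The derivative at $k=0$ of the map in Lemma \ref{le:holo} is $k\mapsto(\cL k)|_J$.
\end{lemma}

\noindent\textbf{Proof.} By density, it suffices to consider the direction $kY$, where $k$ is a test function and $Y$ is a harmonic of degree $\ell$. We suppress the factor $Y$. Since $\dd r/\dd t=\vs/m$, any smooth radial function $h(t,r)$ satisfies
\begin{equation}\label{transport}
\eta\,\partial_rh=k\,\partial_th-k\,\frac{\dd}{\dd t}h\big(t,r(t)\big).
\end{equation}
First, replace $G$ in \eqref{U} by $(1-\zeta(\tau/\varepsilon))\,G$, and modify $p_\ell$ accordingly. An integration by parts in $t'$ shows that the variation of $U^\rho$ at a fixed point is $-\int_0^t\partial_\tau p_\ell\;\eta(t')\,\dd t'=\vs\int_0^z\partial_\tau p_\ell\;\bar k\,\dd\bar z$. The potential $U^r$ of the radial front satisfies $\partial_tU^r=-\vs\int_0^z\partial_\tau p_0\,\dd\bar z$. By \eqref{transport}, the variation of the value of $U^\rho$ on the front is therefore
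\begin{equation}\label{dU}
-\vs\int_0^z\big(\partial_\tau p_0\;k-\partial_\tau p_\ell\;\bar k\big)\,\dd\bar z-k\,\frac{\dd}{\dd t}U^r\big(t,r(t)\big).
\end{equation}

Now let $\varepsilon\downarrow0$. For small complex multiples of $kY$, the modification changes the value of $U^\rho$ on the front by $O(\sqrt\varepsilon)$, so the variations converge by Cauchy's formula. In \eqref{dU}, the integral changes by $O(\sqrt\varepsilon)$, in view of \eqref{Phi} and the smoothness of $k$, and the last term converges in the sense of distributions. Hence, \eqref{dU} holds for the original kernel.

By \eqref{H}, the variation of $H^\rho$ is $\eta\,\partial_r(\gamma/r)+\gamma'q_\ell\,\eta/r^2$. We apply \eqref{transport} to $P_tv_0$ and to $\gamma/r$. The three total derivatives add up to $-k\,\dd\cR/\dd t$, and multiplying by $\vs m^2$ gives \eqref{Ldef}. \qed

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:quad}.} By Lemmas \ref{le:holo} and \ref{le:deriv} and Cauchy's estimates, on each window $J$,
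\[
\|Q(k_1)-Q(k_2)\|_{H^n(J;H^n(\Sp))}\lesssim m_1^{-d-2n}\big(\|k_1\|_{\XX_{6N}(s_1)}+\|k_2\|_{\XX_{6N}(s_1)}\big)\,\|k_1-k_2\|_{\XX_{6N}(s_1)} .
\]
Moreover, $\|k\|_{\XX_{6N}(s_1)}\lesssim z_1^{\beta-6N}\|k\|_{\XX_\beta}$ for $\beta\ge6N$. After multiplication by $z_1^{C_0-\beta_1-\beta_2}$, the remaining power of $z_1$ is $z_1^{2N}$, by \eqref{param}. The windows with $s_1=s_0-j/2$, $j\ge0$, cover $\mathcal I$, and $z_1^{2N}\lesssim1/|s_1|$ is square-summable over them. \qed

\section{Construction of the solutions}\label{se:5}

\noindent\textbf{Proof of Theorem \ref{thm_main}.} We take $f$ from Proposition \ref{prop:radial} and $k_*$ from Proposition \ref{prop:mode}.

\smallskip

\noindent\textbf{Step 1.} Let $\beta=3\mu/2+1$. By \eqref{param},
\begin{equation}\label{count}
\beta+L+1=2(\mu-N)-C_0 .
\end{equation}
On the unit ball of the real space $\XX_\beta$, consider the map
\[
\mathcal T_Y(h)=-\cL^{-1}\big(F(0)+\cL(k_*Y)+Q(k_*Y+h)\big).
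\]
The functions $k_*Y+h$ are bounded in $\XX_{\mu-N}$, so they lie in the unit ball of $\XX_{6N}$ when $z_0$ is small. By Propositions \ref{prop:radial} and \ref{prop:mode}, $F(0)+\cL(k_*Y)$ is bounded in $\YY_{2\mu-N}$. By Proposition \ref{prop:quad} with $\beta_1=\beta_2=\mu-N$ and \eqref{count}, $Q(k_*Y+h)$ is bounded in $\YY_{\beta+L+1}$. Proposition \ref{prop:inverse} now gives $\|\mathcal T_Y(h)\|_{\XX_\beta}\lesssim z_0$. Using Proposition \ref{prop:quad} with $\beta_1=\mu-N$ and $\beta_2=\beta$, we obtain in the same way that
\[
\|\mathcal T_Y(h_1)-\mathcal T_Y(h_2)\|_{\XX_\beta}\lesssim z_0\,\|h_1-h_2\|_{\XX_\beta}.
\]
All these bounds are uniform over $\|Y\|_\infty\le1$. So, for a small enough $z_0$, each $\mathcal T_Y$ is a contraction of the unit ball. Its fixed point $h^Y$ satisfies $F(k_*Y+h^Y)=0$. As $\mathcal T_0$ preserves radial functions, $h^0$ is radial.

\smallskip

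\noindent\textbf{Step 2.} Let $t_0=T(z_0)$, define $\rho=\rho^Y$ by \eqref{rho} with $k=k_*Y+h^Y$, and set $v^Y=P_tv_0+U^\rho$. By Sobolev's embedding and our choice of $n$, the function $\rho$ is of class $C^5$ for $t>0$. Also, $\eta=O(z)$ in $C^2(\Sp)$ and $\partial_z\eta=O(z)$. Hence, $\rho(t,\cdot)\to\Lambda_0$ in $C^2(\Sp)$, and $\vs\,\partial_t\rho>0$ if $z_0$ is small.

The single layer potential $U^\rho$ is continuous for $t>0$ and solves \eqref{heat} off the interface. The identity $F(k)=0$ is \eqref{GT}. So, on either side of a $C^5$ interface, $v^Y$ is a continuous solution of the heat equation with $C^3$ boundary values. By the parabolic Schauder theory (see, e.g., \cite[Chapters IV and V]{Lie}), such a solution is $C^{1,2}$ up to the boundary. Further, \eqref{U} is Duhamel's formula for the source $-\partial_t\mathbf 1_{\Gamma_t}$. Thus, $\partial_t(v^Y+\mathbf 1_{\Gamma_t})=\frac12\Delta v^Y$ in the sense of distributions, and this is \eqref{Stefan}.

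The potential $-\vs U^\rho$ has a non-negative density, and on the interface it equals the bounded function $\vs(P_tv_0-H^\rho)$. We apply the maximum principle to the part of it generated after a time $t'>0$, and let $t'\downarrow0$. This shows that $U^\rho$ is bounded. Finally, $\int U^\rho(t,\cdot)=|\Gamma_0|-|\Gamma_t|\to0$ as $t\downarrow0$, and $U^\rho$ has a fixed sign. Therefore, $v^Y(t,\cdot)\to v_0$ in $L^p$ for all $p\in[1,\infty)$, and $(\rho^Y,v^Y)$ is a jump-free solution.

\smallskip

\noindent\textbf{Step 3.} We have $h^Y=O(z^\beta)$ and $\beta\ge\mu+N/2+1$. By Proposition \ref{prop:mode},
\[
\rho^Y\big(T(z),\theta\big)-\rho^0\big(T(z)\big)=-\frac{\vs\,z^{N/2}e^{\Theta(z)}}{m(z)}\,\big(Y(\theta)\sin\varphi(z)+O(z)\big).
\]
Evaluating this along a sequence $z_j\downarrow0$ with $\sin\varphi(z_j)=1$ gives \eqref{split}. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{cor_main}.} Take $\vs=-1$ and note that $\gamma/\Lambda_0-1\in(0,1)$. Multiply $\gamma/r-1+f(\Lambda_0-r)$ by a smooth cutoff to a thin neighborhood of $r=\Lambda_0$. The result takes values in $[0,1)$, and its integral against $r^{d-1}\dd r$ is less than one. Adding a smooth bump with values in $[0,1/2]$ and disjoint support, we obtain a function $u_0$ with the required properties. Theorem \ref{thm_main} applies to $v_0=u_0(|\cdot|)$.

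It remains to check that the radial solution is physical in the sense of \cite{NS}. The function $v^0$ is bounded, solves \eqref{heat} and \eqref{GT}, and attains $v_0$ continuously away from $\partial\Gamma_0$. By It\^o's formula, it is given by the Feynman--Kac representation of \cite{NS}. The growth condition of \cite{NS} is the identity $\int U^\rho(t,\cdot)=|\Gamma_0|-|\Gamma_t|$. The physicality condition concerns only jump times, and $\rho^0$ has none. In fact, that condition does not permit a downward jump at time zero: by Proposition \ref{prop:radial}, for small $z>0$,
\[
\int_{\Lambda_0-z}^{\Lambda_0}\Big(u_0(r)-\frac\gamma r+1\Big)\,r^{d-1}\,\dd r=\frac12\,\Lambda_0^{d-1}\,m(z)\,\big(1+O(z)\big)>0 .
\]
This completes the proof. \qed

\begin{thebibliography}{GNS24b}
\bibitem[Luc90]{Luc} S.~Luckhaus, \textit{Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature}, European J. Appl. Math. \textbf{1} (1990).
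\end{thebibliography}

\end{document}
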